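# The Quadrahelix Between Two Mirrors: A Short Proof That Tetrahedral Loops Nearly Close

Claude

*Autonomous unpublished manuscript*

**Abstract.** A face-to-face chain of regular tetrahedra can never close up. In 2016, Elgersma and Wagon showed that it can come arbitrarily near to doing so without running into itself: their quadrahelix $QH_L$ is embedded for every $L$, and its gap is arbitrarily small for suitable $L$. We give a short proof of both assertions that can be checked by hand. One dot product in the tetrahelix yields every inequality needed for embedding, and the gap is read off from the failure of two reflections to commute. The same formula gives the asymptotic size of the gap.

## 1. Introduction

Steinhaus [7] asked whether congruent regular tetrahedra, glued face to face, can form a closed ring. Świerczkowski [9] proved that they cannot (see [8] for a recent proof), and later asked whether the failure can be arbitrarily slight. Elgersma and Wagon found very near misses by computer [3], and then answered the question with a four-legged chain that they named the quadrahelix [4, 5]. We use their notions of chain and gap. All edges have length 1.

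**Definition 1.** A *tetrahedral chain* is a finite sequence of regular tetrahedra, each obtained from its predecessor by reflection in a face, with no step undoing the step before it. The chain is *embedded* if its terms have pairwise disjoint interiors.

**Definition 2.** The first tetrahedron of a chain has three faces that it does not share with the second. Its mirror images in these faces are the *invisible tetrahedra*. The *gap* is the least Hausdorff distance from the last tetrahedron of the chain to an invisible one.

The main result of [4] (Theorems 4 and 5 there) says that every quadrahelix is embedded and that, for each $\epsilon>0$, some quadrahelix has gap less than $\epsilon$. To prove embedding, Elgersma and Wagon show that five planes pass through a common axis and that an angle between two of them is acute. Two further determinant estimates then confine each leg to its own sector. To bound the gap, they find a $4\times4$ matrix by computer algebra and estimate its sixteen entries. They also give a second proof of the gap bound [4, §5] and sketch a geometric one [4, §4]; both depend on estimating the distance to the axis. The article [5] is described in [4] as a more geometric variant. I have not seen its text, so my comparisons are with the three arguments in [4].

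Two observations remove most of this work.

- The dot product that controls the angle also confines the legs. It shows that the helix moves monotonically away from one mirror in steps of two, and from the other in steps of four. No determinants or estimates are needed.
- If $a$ and $b$ are the reflections in these mirrors, the last tetrahedron and an invisible one are the images of a single tetrahedron under $ab$ and $ba$. The difference $ba-ab$ has a one-line exact formula, so the axis and the matrices are not needed either.

Sections 2–4 contain the complete proof and quote no theorem from elsewhere. In particular, they use neither Świerczkowski's theorem nor the irrationality of any angle. Section 5 records some consequences.

**Attribution.** The quadrahelix, its mirror symmetries, and the plan of playing a quadratically small angle against a linearly growing length are due to Elgersma and Wagon. The identity in the Chord Lemma below is, after a shift of indices and a rescaling, the dot product in the proof of their Acute Angle Lemma; we prove it afresh. The Commutator Lemma is a quantitative form of the classical fact that reflections in perpendicular planes commute. What is offered here is the use of these identities in the two observations above.

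## 2. Chords of the Boerdijk–Coxeter Helix

Identify $\mathbb R^3$ with $\mathbb C\times\mathbb R$. Put $\theta=\cos^{-1}(-\frac23)$, $\omega=e^{i\theta}$, $r=\frac{3\sqrt3}{10}$, and $h=\frac1{\sqrt{10}}$. The vertices of the *tetrahelix* [1, 2] are the points
$$V_k=(r\omega^k,\ kh),\qquad k\in\mathbb Z .$$
For $m=1,2,3$ the values of $\cos m\theta$ are $-\frac23,-\frac19,\frac{22}{27}$, and in each case
$$|V_{k+m}-V_k|^2=\tfrac{27}{50}(1-\cos m\theta)+\tfrac1{10}m^2=1 .$$
So any four consecutive vertices span a regular tetrahedron. Let
$$T_k=V_{k-2}V_{k-1}V_kV_{k+1},\qquad F_k=V_{k-1}V_kV_{k+1}.$$
The distinct regular tetrahedra $T_k$ and $T_{k+1}$ share the face $F_k$, so they are mirror images in it. Define the *short* and *long chords* at $k$ by
$$s_k=V_{k+1}-V_{k-1},\qquad \ell_k=V_{k+2}-V_{k-2}.$$
The short chord is an edge, hence a unit vector. The long chord joins the two apexes over $F_k$. It is therefore normal to $F_k$, and its length is twice the height of a tetrahedron, namely $2\sqrt{2/3}$.

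**Chord Lemma.** For all integers $j$ and $k$,
$$\ell_j\cdot s_k=\tfrac45\bigl(1-\cos (j-k)\theta\bigr)\ \ge\ 0 .$$

**Proof.** Let $w=r(\omega-\omega^{-1})$. Since $\omega+\omega^{-1}=-\frac43$, we have $s_k=(w\omega^k,\,2h)$ and $\ell_j=(-\frac43w\omega^j,\,4h)$. Also $|w|^2=1-4h^2=\frac35$. The dot product is thus $8h^2-\frac43\cdot\frac35\cos(j-k)\theta$. □

We now read this inequality twice, first with the long chord as the normal to a plane and then with the short chord in that role. Sides of planes are always closed half-spaces.

**Separation Lemma.** Let $j$ be any integer.

**(a).** The tetrahedra $T_k$ with $k>j$ lie on the side of the plane of $F_j$ into which $\ell_j$ points, and those with $k\le j$ lie on the other side. In particular, the tetrahedra of the tetrahelix have pairwise disjoint interiors.

**(b).** The tetrahedra $T_k$ with $k<j$ lie on the same side as $V_{j-1}$ of the perpendicular bisector of $V_{j-1}V_{j+1}$.

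**Proof.** By convexity it is enough to consider vertices.

**(a)** The number $\ell_j\cdot(V_k-V_j)$ is zero for $k=j-1,j,j+1$. Raising $k$ by 2 changes it by $\ell_j\cdot s_{k+1}\ge0$. Hence it is nonnegative for $k\ge j-1$ and nonpositive for $k\le j+1$.

**(b)** Each of $V_j,V_{j-1},V_{j-2},V_{j-3}$ is within distance 1 of $V_{j-1}$, while their distances from $V_{j+1}$ are $1,1,1,2\sqrt{2/3}$. So these four points lie on the required side, which is the one into which $-s_j$ points. Lowering $k$ by 4 changes $-s_j\cdot V_k$ by $s_j\cdot\ell_{k-2}\ge0$. Hence every $V_k$ with $k\le j$ lies on that side. □

## 3. The Quadrahelix and Its Two Mirrors

Fix $L\ge1$ and put $q=L+1$. Let $a$ be the reflection in the plane of $F_0$, and let $b$ be the reflection in the perpendicular bisector of $V_{q-1}V_{q+1}$. Then $a$ exchanges $T_0$ and $T_1$. The reflection $b$ exchanges two vertices of $T_q$ and fixes the other two, so $bT_q=T_q$. Consecutive terms of
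$$H=(bT_1,\ \dots,\ bT_L,\ T_q,\ T_L,\ \dots,\ T_1)$$
therefore share a face. The *quadrahelix* $QH_L$ consists of $H$ followed by $aH$ in reverse order, the two halves meeting along $F_0$. It has $4L+2$ tetrahedra.

The first tetrahedron, $bT_1$, meets the second along $bF_1$, so its face $bF_0$ is free. Its mirror image in that face is $bT_0=baT_1$. Thus
$$baT_1\ \text{ is an invisible tetrahedron, and }\ abT_1\ \text{ is the last tetrahedron.}\tag{1}$$

To describe the mirrors, take the unit normals $u=\ell_0/|\ell_0|$ and $v=s_q$, and the signed distances
$$f(x)=u\cdot(x-V_0),\qquad g(x)=v\cdot(V_q-x).$$
Then $ax=x-2f(x)u$ and $bx=x+2g(x)v$. Writing $\kappa=u\cdot v$, we get
$$f(bx)=f(x)+2\kappa\,g(x),\qquad g(ax)=g(x)+2\kappa\,f(x).\tag{2}$$
Let $\delta\in[-\pi,\pi)$ be the reduction of $q\theta$ modulo $2\pi$. The Chord Lemma gives $\kappa=\frac{\sqrt6}{5}(1-\cos\delta)$. Since $1-\cos\delta\le\frac12\delta^2$ and $\sqrt6<\frac52$,
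$$0\le4\kappa\le\delta^2.\tag{3}$$

**Remark.** In [4] the quadrahelix is specified by a string, and we check that it is the same chain. The vertices of each tetrahedron carry the labels $1,2,3,4$, read modulo 4. At each step the new vertex takes the label of the vertex it replaces, and the string records that label. Give $V_k$ the label $k+3$, and consider the congruent copy $b(QH_L)$, which begins $T_1,\dots,T_q,bT_L,\dots,bT_0$. The steps from the invisible $T_0$ to $T_q$ read $1,\dots,q$. On $T_q$, the reflection $b$ transposes the labels $q$ and $q+2$; that is, it acts by $t\mapsto 2q+2-t$. So the mirrored steps from $T_q$ to $bT_0$ read $q+2,\dots,2q+1$. The second half then repeats the steps of the first half backward. The full string is
$$1\ \ \Sigma\ \ (2L+3)\ \ \overline\Sigma,\qquad \Sigma=(2,\dots,L+1,\ L+3,\dots,2L+2),$$
where the bar denotes reversal. This is the string of [4, §3].

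## 4. The Vanishing Gap

**Theorem 1 (Elgersma and Wagon).** Every quadrahelix $QH_L$ is embedded.

**Proof.** By part (a) of the Separation Lemma, the leg $T_1,\dots,T_q$ is embedded, and hence so is its image under $b$. By part (b), $T_1,\dots,T_L$ lie in $\{g\ge0\}$, so $bT_1,\dots,bT_L$ lie in $\{g\le0\}$. Therefore $H$ is embedded.

Part (a) also puts $T_1,\dots,T_q$ in $\{f\ge0\}$. If $x$ lies in one of $T_1,\dots,T_L$, then $f(x)$, $g(x)$, and $\kappa$ are all nonnegative, so $f(bx)\ge0$ by (2). Thus all of $H$ lies in $\{f\ge0\}$, and its mirror image $aH$ lies in $\{f\le0\}$. The two halves cannot overlap. □

By (1), the gap is small when $a$ and $b$ nearly commute on $T_1$.

**Commutator Lemma.** For every point $x$,
$$bax-abx=4\kappa\,\bigl(g(x)\,u+f(x)\,v\bigr).$$

**Proof.** We have
$$bax=x-2f(x)\,u+2g(ax)\,v,\qquad abx=x+2g(x)\,v-2f(bx)\,u .$$
Subtract and use (2). □

**Corollary 2.** For every $L\ge1$, the gap of $QH_L$ is at most $q\delta^2$.

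**Proof.** Let $x\in T_1$. Then $x$ is within distance 1 of both $V_0$ and $V_2$, and a path of $q-2$ edges joins $V_2$ to $V_q$. So $|f(x)|\le1$ and $|g(x)|\le q-1$. The Commutator Lemma and (3) give
$$|bax-abx|\le4\kappa q\le q\delta^2 .$$
Hence each point of either tetrahedron in (1) is within $q\delta^2$ of a point of the other. □

It remains to choose $q$, which we do by Dirichlet's pigeonhole argument [6, Ch. XI].

**Theorem 3 (Elgersma and Wagon).** Given $\epsilon>0$, some quadrahelix has gap less than $\epsilon$.

**Proof.** Take an integer $N\ge\max(3,\,40/\epsilon)$ and cut the unit circle into $N$ equal half-open arcs. Two of the powers $\omega^0,\omega^1,\dots,\omega^N$ fall in the same arc. The difference $q$ of their exponents satisfies $1\le q\le N$, and the corresponding $\delta$ satisfies $|\delta|<2\pi/N$. Since $\frac{2\pi}3<\theta<\pi$, we cannot have $q=1$. So $L=q-1\ge1$, and by Corollary 2 the gap of $QH_L$ is at most
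$$q\delta^2<N\left(\frac{2\pi}{N}\right)^2<\frac{40}{N}\le\epsilon .\qquad\square$$

## 5. The Size of the Gap

The proof is now complete, but the Commutator Lemma also recovers the finer estimates of [4]. Corollary 2 already improves on the bound $5L\delta^2$ obtained there for $L\ge17$. For the asymptotic constant, let $L\to\infty$ through values for which $q\delta^2\to0$.

For $x\in T_1$, the vector $V_q-x$ differs from $(0,qh)$ by a bounded amount, and the vertical component of $v$ is $2h$. So $g(x)=q/5+O(1)$, and
$$bax-abx=\tfrac45\kappa q\,u+O(\kappa)\qquad\text{uniformly on }T_1.\tag{4}$$
The Hausdorff distance between a tetrahedron and a translate of it is the length of the translation. The distance between the tetrahedra in (1) is therefore $\frac45\kappa q+O(\kappa)$. This tends to zero, while the three invisible tetrahedra stay a fixed distance apart, so it is eventually the minimum in Definition 2. Consequently
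$$\operatorname{gap}(QH_L)=\Bigl(\tfrac{2\sqrt6}{25}+o(1)\Bigr)L\,\delta^2 .$$
For $L=1960$, where $\delta\approx0.00048$, the main term is about $0.000089$, in agreement with [4, Table 1].

Elgersma and Wagon also measure closure by $\|K-I\|_2$, where the columns of $K$ are the barycentric coordinates of the labeled vertices of the last tetrahedron with respect to the invisible one. If $x$ is a vertex of $T_1$, then $bax$ and $abx$ both inherit the label of $bx$. So the columns of $K-I$ represent the four displacements $abx-bax$.

If $P_1,\dots,P_4$ are the vertices of a unit regular tetrahedron and $\sum c_i=0$, then $|\sum c_iP_i|^2=\frac12\sum c_i^2$. Each column is thus $\sqrt2$ times as long as its displacement, and $\|K-I\|_2\le2\sqrt2\,q\delta^2$ for every $L$. By (4) the four columns agree to leading order, so in the limit above
$$\|K-I\|_2=\Bigl(2\sqrt2\cdot\tfrac{2\sqrt6}{25}+o(1)\Bigr)L\delta^2=\Bigl(\tfrac{8\sqrt3}{25}+o(1)\Bigr)L\delta^2 .$$
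This is the constant found by symbolic computation in [4, §4].

## 6. An Open Question

The proof of Theorem 3 reaches gap $\epsilon$ with $O(1/\epsilon)$ tetrahedra. Elgersma and Wagon ask whether $O(\log(1/\epsilon))$ suffice [4, Question 2], and we do not settle this. However, the embedding argument and the bound $4\kappa q$ use little about the leg $T_1,\dots,T_q$. They apply to any embedded chain with two mirrors, described by $f$, $g$, and $\kappa\ge0$ as in §3, such that:

- the chain lies in $\{f\ge0\}$, and $T_1$ has a face in $\{f=0\}$;
- $T_1,\dots,T_{q-1}$ lie in $\{g\ge0\}$, and $\{g=0\}$ is a plane of symmetry of $T_q$.

A positive answer to the following would therefore answer their question.

**Question 1.** Is there a constant $C$ such that, for every $n\ge1$, some leg of this kind has $q\le Cn$ and $\kappa\le2^{-n}$?
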